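# Kaluza–Klein Strings and Their Windows: Tension, Cores and Classification

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dvali, Kogan and Shifman argued from topology that branes which break the isometries of the extra space support strings and monopoles whose cores connect parallel branes. We construct such defects for $N\ge 2$ identical three-branes of tension $T$ on a two-sphere of radius $R$, at leading order in the deficit angle of a brane. The strings carry an integer charge $\nu$. In Salam–Sezgin supergravity their tension is at least $2\pi TR^2|\nu|/(N-1)$, and gravity supplies exactly the force between the branes needed to saturate this bound. We prove that saturating solutions exist, both for the Alice string and for every homotopy class of strings with $N\ge3$. For $N\geq 3$ we classify all of them by algebraic curves. The cores are regular: the branes join into a surface with $|\nu|$ branch points. We also obtain the monopole, whose core is a wormhole between two branes.

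## 1. Introduction

A brane sitting at a point of a compact space $K$ breaks some isometries of $K$, and the corresponding graviphotons become massive. Dvali, Kogan and Shifman [1] noticed that the resulting vacuum manifold usually has nontrivial homotopy groups. They predicted cosmic strings, monopoles and Alice strings [2] carrying graviphoton flux. They suggested that the core of such a defect is a "window" connecting parallel branes, and they asked for a classification of the Alice strings.

That argument specifies the fields far from the defect. It leaves open whether a regular solution exists, what its tension is, and whether it is stable.

Later work found textures on a single brane, with the graviphotons switched off, and bounded their energy by that of an integer number of wrapped branes [3]. In four-dimensional Higgs models, BPS Alice strings were obtained numerically at tuned couplings [4], and vortices with tetrahedral holonomy have been studied recently [5]. We know of no solution for the defects of Ref. [1] themselves.

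Our aim is to supply these solutions for $K=S^2$, the setting of the monopole and the Alice string in Ref. [1]. To have definite dynamics we use the Salam–Sezgin compactification [6], with the branes of Ref. [7]. We also comment on the nonsupersymmetric Einstein–Maxwell compactification [8]. There are four results.

- The strings carry an integer charge $\nu$, which bounds their tension from below. For two branes, the $Z_2$ charge of Ref. [1] is $\nu$ modulo 2.

- The Alice string exists and saturates the bound, so it is classically stable. Its tension is $2\pi TR^2$, half that of a brane wrapped on the sphere.

- For $N\ge3$ branes, the saturating strings correspond one-to-one to equivalence classes of certain algebraic curves. Every homotopy class is realized, and $\nu$ counts the windows.

- Two branes also support a monopole with a regular window. Its mass is that of the 't Hooft–Polyakov monopole at infinite Higgs coupling.

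Several ingredients are borrowed. Parallel branes merge into a holomorphic curve in Witten's M-theory construction [9]. Our bound combines a calibration [10] with the Bogomolny argument for gauged sigma models [11]. Our classification is modeled on that of Venugopalan and Woodward [12] for vortices with a smooth Kähler target. Their theorem does not apply here, because the metric on the space of $N$ unordered points is singular where branes meet, which happens in every core.

As in Ref. [1], we work in the low-energy theory of branes and graviphotons. Its energy functional is derived at leading order in the deficit angle. All subsequent statements about that functional are exact.

Section 2 gives the bound and Sec. 3 the Alice string. Section 4 treats any number of branes, and Sec. 5 the monopole. The energy functional is derived in Appendix A, and existence and uniqueness are proved in Appendix B.

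## 2. The Tension of the Kaluza–Klein Strings

Let us first see which defects can have a regular core. If brane number is conserved, a brane is an oriented surface without boundary. Its intersection with $S^k\times K$, where $S^k$ surrounds the defect, is then a boundary. The projection of this intersection must therefore vanish in $H_k(K)$.

This excludes the string on $K=S^1$ and the single-brane monopole on $K=S^2$. Their cores need additional physics that lets a brane end. In the scalar model of Ref. [1], for example, the angle-valued field winds around the string at each fixed point of the circle, so it cannot be continuous everywhere. Strings on $S^2$ face no such obstruction.

Let $n$ be a unit three-vector on $S^2$, and let $A$ be the SO(3) graviphoton. For a static string along $x_3$ put $z=x_1+ix_2=re^{i\theta}$. The transverse metric and the gravimagnetic field are

$$
ds^2=|dz|^2+R^2|Dn|^2,\qquad Dn=dn+A\times n,\qquad B=\partial_1A_2-\partial_2A_1+A_1\times A_2 . \tag{1}
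$$

All the branes together form an oriented surface $\Sigma\subset\mathbb C\times S^2$. Let $n_i(z)$ be its points above $z$, and set

$$
J(z)=\sum_i n_i(z).
$$

A sheet that folds back enters this sum with a minus sign. Appendix A gives the energy per unit length as

$$
\mu=T\int_\Sigma\,(dS-dx_1\wedge dx_2)+\frac1{2e^2}\int d^2x\,\big(B^2+\lambda m^4J^2\big),\qquad m^2=e^2TR^2 . \tag{2}
$$

The first term is the full Nambu–Goto energy minus its vacuum value. The last term is the gravitational interaction of the branes. Its coefficient is fixed by the six-dimensional theory:

$$
\lambda=1\quad\text{(Salam–Sezgin)},\qquad \lambda=\tfrac45\quad\text{(Einstein–Maxwell)}. \tag{3}
$$

The vacua are the arrangements with $J=0$. In particular, two branes are held at antipodal points, as was assumed in Ref. [1].

We call a configuration of finite $\mu$ *admissible* if it has the following properties. The field $A$ is $C^1$, and $\Sigma$ is a properly embedded $C^2$ surface without boundary. Outside some disk, $\Sigma$ consists of $N$ positively oriented sheets whose mutual distances are bounded below, and $r|Dn_i|\to0$. The sheets may be permuted as one goes around the string. No symmetry is assumed.

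**Statement 1.** *Every admissible configuration has an integer topological charge $\nu$, and*

$$
\mu\ \ge\ \min(1,\sqrt\lambda)\,\frac{2\pi TR^2}{N-1}\,|\nu| . \tag{4}
$$

To prove this, introduce the two-forms

$$
\sigma=\tfrac12\,n\cdot(Dn\times Dn),\qquad \Omega=\sigma-(n\cdot B)\,dx_1\wedge dx_2 . \tag{5}
$$

The form $\Omega$ equals the area form of the unit sphere minus $d(n\cdot A)$, so it is closed. We define

$$
\nu=\frac{N-1}{2\pi}\int_\Sigma\Omega , \tag{6}
$$

where the integral is the limit of integrals over large disks.

A closed component of $\Sigma$ contributes a multiple of $2(N-1)$ to $\nu$. On the other components the Hopf bundle is trivial. There we can write $n=s^\dagger\tau s$, with $s$ a globally defined unit spinor and $\tau$ the Pauli matrices. With $Ds=ds-\frac i2A\cdot\tau\,s$, one has

$$
\Omega=2\,d\alpha,\qquad \alpha=-is^\dagger Ds,\qquad |Ds-i\alpha s|=\tfrac12|Dn| .
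$$

Now consider the discriminant

$$
\Delta=\prod_{i<j}\det(s_i,s_j)^2 . \tag{7}
$$

At large $r$ it is single-valued, gauge invariant and bounded away from zero. Each $s_i$ occurs in it $2(N-1)$ times, so

$$
d\arg\Delta=2(N-1)\sum_i\alpha_i+o(1/r).
$$

By Stokes' theorem, the contribution of these components to (6) is the winding number of $\Delta$. Hence $\nu$ is an integer.

The forms $dx_1\wedge dx_2\pm R^2\sigma$ are the fundamental forms of two almost complex structures compatible with (1). Wirtinger's inequality [10] therefore gives, pointwise on $\Sigma$,

$$
dS-dx_1\wedge dx_2\ \ge\ R^2|\sigma| .
$$

Put $c=\min(1,\sqrt\lambda)$, and use $|\sigma|\ge\pm c\,\sigma$ together with (5). We obtain

$$
\mu\ \ge\ \pm\,c\,TR^2\int_\Sigma\Omega+\frac1{2e^2}\int d^2x\,\Big[(B\pm c\,m^2J)^2+(\lambda-c^2)\,m^4J^2\Big],
$$

which proves (4).

From now on $\lambda=1$ unless stated otherwise, and $\nu\ge0$. Negative charges follow by reflection. Let $w=e^{i\varphi}\tan(\vartheta/2)$ be the complex coordinate on $S^2=\mathbb P^1$. The bound is saturated if and only if

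$$
\Sigma\ \text{is a complex curve}\ \ (D_{\bar z}w_i=0),\qquad B=-m^2J . \tag{8}
$$

We call admissible solutions of (8) *BPS strings*. They minimize $\mu$ at fixed $\nu$, so they solve the equations of motion and are stable.

The first condition is solved by a complex gauge transformation. A map $g:\mathbb C\to SL(2,\mathbb C)$ moves the branes by the Möbius transformation $g(z)$. It also replaces $D_{\bar z}$ by $gD_{\bar z}g^{-1}$, which determines a new real field $A$. Starting from $A=0$ and an ordinary holomorphic curve $C$, every $g$ gives a configuration $g\cdot(0,C)$ obeying the first condition. The task is to choose $g$ so that the second holds too.

## 3. The Alice String and Its Window

Take $N=2$. If the branes are exchanged around the string, $\det(s_1,s_2)$ changes sign and $\nu$ is odd. Otherwise $\nu$ is even. The Alice strings are thus the strings of odd charge.

Choose any distinct points $z_1,\dots,z_\nu$, and consider the curve

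$$
w^2=p(z),\qquad p(z)=\prod_{a=1}^\nu(z-z_a). \tag{9}
$$

A diagonal $g$ turns it into

$$
w=\pm\sqrt p\;e^{\psi},\qquad A=(0,0,1)\,(\partial_1\psi\,dx_2-\partial_2\psi\,dx_1),
$$

with $\psi$ real. In terms of $u=\ln|w|$, the only nonzero components of $B$ and $J$ are $B_3=\nabla^2\psi$ and $J_3=-2\tanh u$. Equation (8) becomes

$$
\nabla^2u=2m^2\tanh u+\pi\sum_a\delta^2(z-z_a),\qquad u\to0\ \ \text{as}\ \ r\to\infty . \tag{10}
$$

This is the vortex equation of the gauged O(3) model [11], with sources of half the usual strength. Appendix B proves that it has an admissible solution for every choice of the $z_a$. The discriminant (7) winds $\nu$ times, so

$$
\mu=2\pi TR^2\,\nu,\qquad \int d^2x\,B_3=-\pi\nu . \tag{11}
$$

Far from the strings the branes lie at opposite points of the equator. Around each $z_a$ they rotate by $\pi$, which reverses the unbroken U(1) generator. The flux points along a broken direction, and it is confined to the Compton length of the graviphoton, whose mass squared is $2m^2$.

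Near $z_a$ the good coordinate on the brane is $w$, with $z-z_a\propto w^2$. The surface is regular there, and an observer moving through $w=0$ passes from one brane to the other. This is the window anticipated in Ref. [1], although the mechanism differs from the one proposed there. The branes stay thin and join at a branch point, without spreading over $K$.

Two further consequences follow from (11). Like Alice strings exert no static force on each other. They also cannot annihilate, although their total holonomy is trivial: a pair has the charge and the tension $4\pi R^2T$ of a brane wrapped on the sphere.

In the Einstein–Maxwell theory the same configuration serves as a trial function. Together with (4), it places the infimum of the tension at $\nu=1$ in the interval

$$
\frac2{\sqrt5}\ \le\ \frac{\mu}{2\pi TR^2}\ \le\ 1 . \tag{12}
$$

Even without supersymmetry, the tension is thus determined to within eleven percent.

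## 4. Many Branes, Many Windows

For $N\ge3$ the flux need not lie along a fixed axis, and the problem is non-Abelian. It can nevertheless be solved completely.

Let $C\subset\mathbb C\times\mathbb P^1$ be a smooth algebraic curve, not necessarily connected, with $N$ sheets $w_i(z)$. We call it *balanced* if, for some rational $\kappa\ge0$,

$$
z^{-\kappa}w_i(z)\to w_i^\infty\quad(z\to\infty),\qquad \sum_i n(w_i^\infty)=0, \tag{13}
$$

where the $w_i^\infty$ are $N$ distinct points of $\mathbb P^1$.

**Statement 2.** *Let $N\geq3$.*

*(a) Every balanced curve $C$ gives a BPS string $g\cdot(0,C)$, unique up to gauge transformations.*

*(b) Its charge $\nu$ is the number of branch points of $C$, counted with multiplicity. Each window therefore carries the tension $2\pi TR^2/(N-1)$.*

*(c) Every BPS string arises in this way.*

Thus BPS strings, modulo gauge transformations, are balanced curves, modulo Möbius transformations that depend holomorphically on $z$.

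Part (a) is proved in Appendix B. For (b), write the equation of $C$ as $P(z;s)=0$, where $P$ is homogeneous of degree $N$ in the spinor $s$. The curve contains no fiber $\{z\}\times\mathbb P^1$, since a fiber would meet the other sheets in singular points. Hence

$$
P(z;g^{-1}s)=k(z)\prod_i\det(s_i,s),
$$

where $k$ is continuous and nowhere zero on the plane. The discriminant of a binary form is $SL(2,\mathbb C)$ invariant, so $\operatorname{disc}P=k^{2N-2}\Delta$. Since $k$ cannot wind, $\nu$ is the degree of the polynomial $\operatorname{disc}P$. For a smooth curve this is the number of branch points.

For (c), take any BPS string. Holomorphic bundles on the plane are trivial, so the string equals $g\cdot(0,C)$ for some smooth analytic curve $C$. Put $z=\zeta^q$, with $q$ chosen so that the sheets are single-valued at large $\zeta$. Let $\mathcal M(\zeta)$ be the Möbius map sending $w_1,w_2,w_3$ to $0,1,\infty$.

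The points $\mathcal Mw_i$ are cross-ratios, which $g$ does not change. By admissibility they stay a fixed distance apart. They are therefore holomorphic at $\zeta=\infty$, with distinct limits. The map $\mathcal M(e^{2\pi i/q}\zeta)\mathcal M(\zeta)^{-1}$ carries one such set of points to another, so it too is holomorphic at infinity. Gluing by $\mathcal M$ thus defines a $Z_q$-equivariant $PGL(2,\mathbb C)$ bundle on the $\zeta$ sphere.

Every such bundle reduces equivariantly to the diagonal subgroup. This is the equivariant form of Grothendieck's splitting theorem [13]. After a holomorphic change of frame over the $z$ plane, the gluing map is therefore $w\to\zeta^{-j}w$. We may take $j\ge0$, replacing $w$ by $1/w$ if necessary. With $\kappa=j/q$, the points $z^{-\kappa}w_i$ then have distinct limits. The symmetric functions of the sheets are meromorphic at infinity, so $C$ is algebraic.

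Finally, for $N\geq3$ distinct points there is a unique map $w\to aw+b$, with $a>0$, after which their unit vectors sum to zero [14]. If $\kappa$ is not an integer, the limit set is invariant under $w\to e^{2\pi i\kappa}w$, and uniqueness forces $b=0$. In either case $w\to aw+bz^\kappa$ is a holomorphic change of frame, and it makes $C$ balanced. This proves (c).

We can now realize every string predicted by topology. Take a vacuum of $N\ge3$ distinct points, with symmetry group $\Gamma\subset SO(3)$. Each element of $\pi_1(SO(3)/\Gamma)$ is represented by a rotation through some angle $2\pi\kappa>0$ that maps the vacuum to itself. Choose its axis as the polar axis, and let $N'$ be the number of branes not at $w=\infty$. Then

$$
P_0(z,w)=\prod_{i=1}^{N'}\big(w-w_i^\infty z^\kappa\big)
$$

is a polynomial. It obeys $w\,\partial_wP_0+\kappa^{-1}z\,\partial_zP_0=N'P_0$, so the curve $P_0=1$ is smooth. If $N'=N-1$, add the disjoint line $w=\infty$.

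The resulting curve is balanced. By Appendix B its string has $w_i\to w_i^\infty e^{i\kappa\theta}$, so it lies in the required homotopy class. Its discriminant has degree $\nu=\kappa N'(N'-1)$, which gives

$$
\mu=2\pi TR^2\,\kappa\times\begin{cases}N,& N'=N,\\ N-2,& N'=N-1.\end{cases} \tag{14}
$$

Some examples are:

| Vacuum | $\kappa$ | $N'$ | $\nu$ | $\mu/TR^2$ |
|---|---|---|---|---|
| triangle | $1/2$ | 2 | 1 | $\pi$ |
| tetrahedron | $1/3$ | 3 | 2 | $4\pi/3$ |
| octahedron | $1/4$ | 5 | 5 | $2\pi$ |
| regular $N$-gon | $1/N$ | $N$ | $N-1$ | $2\pi$ |

A string need not join all the branes at one place. For the $N$-gon, all the curves

$$
z=w^N+c_2w^{N-2}+\dots+c_N
$$

are balanced and have the same tension. When the $c_j$ vanish, the $N$ branes meet at a single point. For generic $c_j$ this point splits into $N-1$ separate windows, each joining two branes.

## 5. The Monopole as a Wormhole

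Return to $N=2$, with any $\lambda$. Around a monopole the branes sit at $n=\pm\hat x$. These two maps have opposite degrees, so the obstruction of Sec. 2 vanishes. Indeed, the two sheets form a single smooth submanifold of $\mathbb R^3\times S^2$:

$$
x=\rho\,n,\quad -\infty<\rho<\infty,\qquad A=\big(f(r)-1\big)\,\hat x\times d\hat x , \tag{15}
$$

where now $r=|x|$, $f(0)=1$ and $f(\infty)=0$.

The projection to $\mathbb R^3$ has Jacobian $\rho^2$. Both sheets are therefore positively oriented, and $J\equiv0$. The induced metric

$$
d\rho^2+(\rho^2+R^2f^2)\,|dn|^2
$$

describes a wormhole with a throat of radius $R$. The three-dimensional version of (2) gives, with no expansion of the square root,

$$
E=\frac{4\pi}{e^2}\int_0^\infty dr\,\Big[f'^2+\frac{(1-f^2)^2}{2r^2}+2m^2f^2\Big]. \tag{16}
$$

It suffices to extremize over $f$. The ansatz is invariant under simultaneous rotations of $x$ and $n$, and under $(x,n)\to(-x,n)$. These symmetries allow no other component of $A$ and no normal displacement of the brane.

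The functional (16) is that of the 't Hooft–Polyakov monopole at infinite Higgs self-coupling, with $v^2=2TR^2$. Its minimum is known to be $1.787\times4\pi v/e$ [15]. In the Salam–Sezgin theory $1/e=M_pR$, so

$$
M_{\rm monopole}\simeq1.787\times4\pi\sqrt{2T}\,R^2M_p . \tag{17}
$$

This has the form estimated in Ref. [1], with the four-dimensional Planck mass in place of the fundamental one.

One may worry that the throat pinches off. At distances much smaller than $1/m$ only the Nambu–Goto term matters, with $A=0$. The three-form

$$
d^3x+R^2\,(n\cdot dx)\wedge\sigma
$$

is then closed. It is the product of the unit one-form $n\cdot dx$ and the fundamental form of a complex structure on the orthogonal four-space. Hence it is a calibration, of the kind used for unit vector fields in Ref. [16].

Consider, for any constant vector $a$, the submanifold

$$
x=\rho\,n+a\times n . \tag{18}
$$

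Modulo $n$, a displacement $\delta n$ produces $\delta x=\rho\,\delta n+(a\cdot n)\,n\times\delta n$. The calibration and the volume element thus have the same density, $\rho^2+(a\cdot n)^2+R^2$. So (18) minimizes the volume among all compactly supported deformations.

For $a=0$ this is the throat. For $a\neq0$ it is the Kerr congruence [17], whose two sheets join along a circle of radius $|a|$. That circle is a small loop of Alice string carrying the monopole charge.

## 6. Conclusions

On the two-sphere, the strings proposed in Ref. [1] exist as regular solutions of the brane–graviphoton theory. In the Salam–Sezgin compactification they minimize the energy in their topological sector, with no adjustment of couplings. Their windows are branch points of the brane, each with the tension $2\pi TR^2/(N-1)$. For $N\ge3$, all BPS strings are classified by balanced curves.

Some questions remain open. For $N=2$ we constructed strings of every charge at arbitrary distinct positions, but we do not claim that they exhaust the solutions. In the Einstein–Maxwell theory we have bounds on the tension, but no existence proof. We have not examined the stability of the monopole on the scale $1/m$. Finally, a finite deficit angle requires the full six-dimensional equations. A natural starting point would be the Kähler geometries of Ref. [18], with a conical singularity along the curves found here.

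## Appendix A: Gravity Pushes the Branes Apart

The bosonic Salam–Sezgin Lagrangian is

$$
\mathcal L=\frac{M^4}2\Big[\mathcal R-(\partial\phi)^2-\frac1{12}e^{2\phi}\mathcal H^2-\frac14e^{\phi}\mathcal F^2-\frac{e^{-\phi}}{R^2}\Big]. \tag{A.1}
$$

The Einstein–Maxwell theory is obtained by omitting $\phi$ and $\mathcal H$. Both theories have a vacuum $M_4\times S^2$ of radius $R$, with magnetic field $\sqrt2/R$ and $M_p^2=4\pi R^2M^4$. Each brane has the Nambu–Goto action in the Einstein frame. It produces a deficit angle $2\pi\epsilon=T/M^4$, and we assume $N\epsilon\ll1$.

The graviphotons enter through the metric (1), through $\mathcal F=\sqrt2R\,\Omega$, and through $\mathcal H$ [19]. Each of these contributes $M_p^2R^2/3$ to $1/e^2$. Hence

$$
\frac1{e^2}=M_p^2R^2\quad\text{(Salam–Sezgin)},\qquad \frac1{e^2}=\frac23M_p^2R^2\quad\text{(Einstein–Maxwell)}. \tag{A.2}
$$

To find the potential, set $M=R=1$ and take flat branes with tension density $\varrho=T\sum_i\delta^2(n-n_i)$. Write

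$$
ds^2=e^{2W}dx^\mu dx_\mu+e^{2U}|dn|^2 .
$$

Maxwell's equation makes the magnetic energy density $\frac12e^{-8W-\phi}$, while the bulk potential is $\frac12e^{-\phi}$. For the nonconstant harmonics on the sphere, the linearized $\mu\nu$ Einstein equation, the dilaton equation and the internal trace equation read

$$
\nabla^2W=-2W,\qquad \nabla^2\phi=-4W,\qquad -(\nabla^2+2)U-2\nabla^2W=-6W-\phi+\varrho . \tag{A.3}
$$

The first equation says that $W$ is a pure $\ell=1$ harmonic. The traceless internal equation then holds identically. Sources with $\ell\ge2$ are absorbed by $U$, which does not couple to a flat brane. For $\ell=1$, the field $U$ drops out, $\phi=2W$, and

$$
W=\frac{\varrho_1}{12},\qquad \varrho_1=\frac{3T}{4\pi}\,J\cdot n .
$$

The energy density of a brane is $Te^{4W}$. The interaction energy is half of the linear source term:

$$
V=\frac12\int_{S^2}4W\varrho=\frac{T^2J^2}{8\pi M^4}=\frac{m^4J^2}{2e^2}. \tag{A.4}
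$$

Thus $\lambda=1$. Without the dilaton one finds $W=\varrho_1/10$ and $V=3T^2J^2/(20\pi M^4)$, which by (A.2) is $\lambda=4/5$.

The constant harmonic fixes the vacuum energy. By the Gauss–Bonnet theorem, the branes reduce the area of the sphere, and with it the bulk flux, by the factor $1-N\epsilon/2$. Each brane of Ref. [7] carries the missing fraction $\epsilon/2$ as localized flux, without altering the local field equations. The vacuum therefore stays flat and the constant $NT$ is canceled, which is the subtraction in (2). In the Einstein–Maxwell theory this requires the usual tuning of the cosmological constant.

A string has size $1/m$, so each term of (2) is of order $TR^2$. The omitted effects are of three kinds:

- Higher derivatives and the exchange of massive vectors cost a factor $m^2R^2\sim\epsilon$.
- The exchange of massless gravitons and dilatons costs a factor $\mu/M_p^2\sim\epsilon$.
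- Within a distance $R$ of a branch point the interaction is not local in four dimensions, but its energy there is only of order $T^2R^2/M^4\sim\epsilon\,TR^2$.

By this power counting, the corrections to (2) are of relative order $\epsilon$, up to logarithms. We assume that the branes are thin compared with $mR^2$, their radius of curvature at a branch point.

## Appendix B: Every Balanced Curve Gives a String

We prove Statement 2(a), using the continuity method of Uhlenbeck and Yau and an inequality of Simpson [20]. The existence proof also covers the curve (9). In that case $\kappa=\nu/2$, and the vectors $\xi$, $\eta$, $B$ and $J$ below all lie along the third axis.

**An approximate solution.** Apply $w\to(1+r^2)^{-\kappa/2}w$ to $(0,C)$. At large $r$, pass locally to the gauge rotated by the angle $\kappa\theta$. There $A=O(r^{-3})$, and the Puiseux expansion gives $n_i=n_i^\infty+O(r^{-\gamma})$ for some $0<\gamma\le1$. Each derivative gains a factor $1/r$.

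Under $g=e^{\xi\cdot\tau/2}$, with $\xi$ a small real vector, $J$ changes at first order by

$$
Q\xi=\sum_i\big(\xi-n_i\,(n_i\cdot\xi)\big).
$$

The matrix $Q$ is nonnegative, and it is uniformly positive at large $r$. For $N\ge3$ this is because three distinct points of the sphere do not lie on one axis. For the curve (9) it is because $\xi$ is vertical and the branes approach the equator.

The implicit function theorem gives a unique small $\xi=O(r^{-\gamma})$ that makes $J=0$ at large $r$. Its derivatives again gain factors $1/r$, and by uniqueness it is single-valued in the original gauge. We cut it off at finite $r$ and apply it. The resulting background has $A$ bounded together with its derivatives, and

$$
|Dn_i|=O(r^{-1-\gamma}),\qquad \mathcal E\equiv B+m^2J=O(r^{-2}). \tag{B.1}
$$

As an unordered set, the $n_i$ are Hölder continuous with exponent $\beta=1/N$, including at the branch points.

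**A differential inequality.** Now transform the background by $g=e^{\xi\cdot\tau/2}$, with $\xi$ of any size. Set

$$
h=g^\dagger g=e^{\xi\cdot\tau},\qquad L=\ln\cosh|\xi|,\qquad t=\tanh|\xi|,\qquad \hat\xi=\xi/|\xi| .
$$

Since $[D_z,D_{\bar z}]=\frac14B\cdot\tau$, the new field satisfies

$$
g^{-1}(B^g\cdot\tau)\,g=B\cdot\tau-4D_{\bar z}(h^{-1}D_zh). \tag{B.2}
$$

Multiply by $h$, take the trace, and use the Cauchy–Schwarz inequality

$$
|\partial_z\operatorname{tr}h|^2\le\operatorname{tr}h\,\operatorname{tr}(D_{\bar z}h\,h^{-1}D_zh).
$$

This gives $\nabla^2L\ge t\,\hat\xi\cdot(B-B^g)$.

Under $g$, the component $y_i=\hat\xi\cdot n_i$ becomes $(y_i+t)/(1+ty_i)$. It therefore increases by at least $\frac12t(1-y_i^2)$. Altogether,

$$
\nabla^2L\ \ge\ \tfrac12m^2t^2\,\hat\xi\cdot Q\hat\xi+t\,\hat\xi\cdot(\mathcal E-\mathcal E^g). \tag{B.3}
$$

**A family of equations.** The positive matrices $h$ of unit determinant form hyperbolic three-space, with $\operatorname{dist}(1,h)=|\xi|$. Put $h_1=e^{\mathcal E\cdot\tau}$, and define $Y$ by $Y\cdot\tau=\ln(gh_1^{-1}g^\dagger)$. This is the gradient of $\frac12\operatorname{dist}(h,h_1)^2$ in the frame defined by $g$. The Hessian of that function is at least 1.

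We study the gauge-covariant equations

$$
\mathcal E^g+\delta\,Y=0,\qquad 0\le\delta\le1, \tag{B.4}
$$

for $\xi$ in the space $C^{2,\beta}$ with uniform norms on the plane. At $\delta=1$ they are solved by $\xi=0$. We want to reach $\delta=0$.

At a solution, replace $g$ by $e^{\eta\cdot\tau/2}g$. The linearized operator is $-D^2+\mathcal V$, where $\mathcal V$ is a symmetric matrix with $\mathcal V\ge\delta$. For $\delta>0$ the maximum principle gives

$$
\sup|\eta|\le\delta^{-1}\sup|(-D^2+\mathcal V)\eta| .
$$

Solving the Dirichlet problem on growing disks and using interior Schauder estimates shows that the operator is invertible from $C^{2,\beta}$ to $C^{0,\beta}$. The set of $\delta>0$ for which (B.4) is solvable is therefore open. To finish, we need estimates independent of $\delta$.

**A bound on $\xi$.** Convexity along the geodesic from $1$ to $h$ gives $\hat\xi\cdot Y\ge-\hat\xi\cdot\mathcal E$. Hence a solution of (B.4) has $\hat\xi\cdot(\mathcal E-\mathcal E^g)\ge-|\mathcal E|$.

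Outside a fixed disk, (B.3) then yields, for some $c_0>0$,

$$
\nabla^2L\ge2c_0t^2-t|\mathcal E|\ge c_0t^2-\frac{|\mathcal E|^2}{4c_0}.
$$

Inside the disk it yields $\nabla^2L\ge-|\mathcal E|$. Since $t^2=1-e^{-2L}\le 1$, there is a constant $c_1$ such that, everywhere,

$$
\nabla^2L\ \ge\ c_0(1-e^{-2L})-c_1(1+r)^{-4}. \tag{B.5}
$$

For radii $a<b$, let $\chi$ be the radial function that vanishes for $r\ge b$ and solves

$$
-\nabla^2\chi=c_1\Big(\mathbf 1_{r<a}-\frac{a^2}{b^2}\mathbf 1_{r<b}\Big).
$$

It is nonincreasing, hence nonnegative. Let $\omega=(1+r^2/b^2)^{-2}$, which satisfies $\nabla^2\omega\le8\omega/b^2$. Then $\bar L=\chi+\omega$ obeys

$$
\nabla^2\bar L+\frac{c_1}{(1+r)^4}\le\Big(\frac8{b^2}+\frac{4c_1a^2}{b^2}+\frac{4c_1}{a^4}\Big)\omega\le\frac{c_0}2\,\omega\le c_0(1-e^{-2\bar L}),
$$

provided we take first $a$ and then $b$ large.

Thus $\nabla^2(L-\bar L)>0$ wherever $L>\bar L$. The function $\max(L-\bar L,0)$ is bounded and subharmonic on the plane, so it is constant. The strict inequality forces this constant to vanish. Therefore $L\le\bar L$, and uniformly in $\delta$,

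$$
|\xi|\le\text{const}\,(1+r)^{-2}. \tag{B.6}
$$

**Bounds on derivatives.** By (B.4), (B.6) and $|J^g|\le N$, the field $B^g$ is uniformly bounded. On any unit disk, pass to the radial gauge by a unitary transformation $k$. In that gauge the potential is bounded by the field strength.

Then both $kg$ and $\partial_{\bar z}(kg)$ are bounded. The Calderón–Zygmund inequality bounds $kg$, and hence $h=(kg)^\dagger kg$, in $W^{1,p}$ on a smaller disk, for every finite $p$. Equation (B.2) now bounds $\nabla^2h$ in $L^{p/2}$, and so bounds $h$ in $C^{1,\beta}$. Schauder estimates then give a uniform $C^{2,\beta}$ bound.

The set of solvable $\delta$ is therefore closed as well as open, and it includes $\delta=0$. This solves (8).

With $\nabla h$ bounded, the equation at $\delta=0$ gives

$$
|\nabla^2h|\le\text{const}\,\big(|\nabla h|+|h-1|+|\mathcal E|\big).
$$

The interior gradient estimate and (B.6) then give $\nabla\xi=O(r^{-2})$. By (B.1), the solution has $r|Dn_i|\to0$ and $w_i\to w_i^\infty e^{i\kappa\theta}$. Its energy on a disk equals $TR^2\int\Omega$, which converges by the argument of Sec. 2. The solution is thus admissible.

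**Uniqueness.** Let $N\ge3$, and take two BPS strings built on the same curve. Up to a gauge transformation they are related by some $e^{\xi\cdot\tau/2}$. At large $r$ this maps three well-separated points to three well-separated points, so $\xi$ is bounded.

Apply (B.3) with the first string as the background, so that $\mathcal E=\mathcal E^g=0$. Then $L$ is bounded and subharmonic, hence constant. Since $Q>0$ at large $r$, (B.3) forces $t=0$. Thus $\xi=0$, which completes the proof.
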